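\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\oX}{\mathring{X}}
\newcommand{\oY}{\mathring{Y}}
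\newcommand{\one}{\mathbf{1}}

\keywords{Quantum K-theory, Gromov--Witten varieties, positivity, quantum Bruhat order, symplectic Grassmannians.}

\begin{document}

\title{Strict positivity in the quantum $K$-theory of $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the alternation of signs of the Schubert structure constants in the quantum $K$-theory of any flag variety to a lower bound. The bound is a M\"obius function determined by the product in quantum cohomology, and it is exact precisely when that product is multiplicity free. We also prove that the non-zero terms of a product form a connected set, and we find all flag varieties of Picard rank one for which the powers of $q$ always form an interval. These include every symplectic Grassmannian $\IG(k,2n)$, for which we show that the structure constants vanish in degrees greater than $k$.
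\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quantum cohomology counts the rational curves meeting given subvarieties of a projective manifold, when there are finitely many of them. Quantum $K$-theory \cite{Giv00} also takes families of positive dimension into account, through their arithmetic genera. For a homogeneous space both rings have a Schubert basis, and a product of Schubert classes in quantum $K$-theory consists of the product in quantum cohomology followed by correction terms. In this paper we ask which correction terms must appear.

Let $X=G/P$, where $G$ is a simple complex group and $P$ is a parabolic subgroup. For $u\in W^X$, let $X^u$ be the Schubert variety of codimension $\ell(u)$ and set $\cO^u=[\cO_{X^u}]$ (see Subsection \ref{ss:schubert}). In the small quantum $K$-theory ring $\QK(X)$ we write
$$\cO^u\star\cO^v=\sum_{w,d}N_{u,v}^{w,d}\,q^d\cO^w .$$
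This sum is finite \cite{Kat25,ACT22}. Fix $u$ and $v$. A \emph{term} is a pair $x=(w,d)$, with $w\in W^X$ and $d$ an effective degree. We set $N^x=N_{u,v}^{w,d}$ and define the \emph{excess} of $x$ by
$$r(x)=\ell(w)+\int_dc_1(T_X)-\ell(u)-\ell(v).$$
If $r(x)<0$ then $N^x=0$. If $r(x)=0$ then $N^x$ is the coefficient of $q^d[X^w]$ in the product $[X^u]\star[X^v]$ in the quantum cohomology ring $\QH(X)$. The positivity conjecture of \cite{LM06,BM11,BCMP18} is the inequality
\begin{equation}\label{eq:pos}
(-1)^{r(x)}N^x\geq0 .
\end{equation}

It was proved for minuscule varieties and quadrics in \cite{BCMP22} and for incidence varieties in \cite{Ros22,Xu21}. Benedetti, Perrin and Xu \cite{BPX24} proved it for the symplectic Grassmannian $\IG(2,2n)$, and showed that in this case the powers of $q$ in any product form an interval contained in $[0,2]$. Recently \eqref{eq:pos} and its equivariant version were established by Yang \cite{Yan26} for $G/B$ and by Buch, Chaput, Mihalcea and Perrin \cite{BCMP26} for all $G/P$. The inequality does not say which constants are non-zero. Our first result replaces its right-hand side by an explicit lower bound.

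Let $X_w$ be the Schubert variety of dimension $\ell(w)$, and let $\Gamma_e(X_w)$ be the union of the stable curves of degree $e$ that meet it. The \emph{quantum Bruhat order} on terms is given by
$$(w',c)\leq(w,d)\iff c\leq d\ \text{ and }\ X_{w'}\subset\Gamma_{d-c}(X_w).$$
Define integers $\mu(x)$ recursively by
$$\sum_{y\leq x}\mu(y)=\begin{cases}1&\text{if $x\geq z$ for some term $z$ occurring in $[X^u]\star[X^v]$},\\0&\text{otherwise.}\end{cases}$$
They depend only on the set of terms that occur in quantum cohomology. For example, if $r(x)=1$ and $x$ lies above exactly $m\geq 1$ such terms, then $\mu(x)=1-m$.

\begin{thm}[see Theorem \ref{thm:bound}]\label{main}
For any $X=G/P$, any $u,v\in W^X$ and any term $x$, we have
$$(-1)^{r(x)}N^x\ \geq\ (-1)^{r(x)}\mu(x)\ \geq\ 0 .$$
The equality $N^x=\mu(x)$ holds for all $x$ if and only if $[X^u]\star[X^v]$ is multiplicity free, that is, all of its coefficients are $0$ or $1$.
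\end{thm}

Thus a multiplicity free product in $\QH(X)$ determines the product in $\QK(X)$. This is a quantum analogue of the theorem of Brion \cite{Bri03} and Knutson \cite{Knu09} on multiplicity free subvarieties. The case of a single term recovers the Seidel formula of \cite{BPX24}. Theorem \ref{thm:bound} contains a finer bound, which takes the multiplicities into account.

We next describe the set of terms for which \eqref{eq:pos} is strict. We say that $x$ \emph{covers} $y$, and write $y\lessdot x$, if $y<x$ and $r(x)=r(y)+1$. Let $d_{\min}$ be the smallest degree of a stable curve joining general translates of $X^u$ and $X^v$, which is unique by \cite{BCLM20}.

\begin{thm}\label{thm:support}
Let $X=G/P$, $u,v\in W^X$ and $\Sigma=\{x\mid N^x\neq0\}$.
\begin{enumerate}
\item Every element of $\Sigma$ of positive excess covers an element of $\Sigma$.
\item The covering relations make $\Sigma$ a connected graph. The subgraph formed by the elements of excess $0$ and $1$ is also connected.
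\item Set $\epsilon_d=1$ if $d=d_{\min}$ and $\epsilon_d=0$ otherwise. For all $d$ and all $j\geq0$ we have
$$(-1)^j\Big(\sum_{w:\ r(w,d)\leq j}N_{u,v}^{w,d}-\epsilon_d\Big)\geq0 .$$
\end{enumerate}
\end{thm}

For the ordinary $K$-theory of Grassmannians, a statement like (1) appears in \cite{Buc02}.

Assume now that $X$ has Picard rank one. We say that $\QK(X)$, or $\QH(X)$, has the \emph{interval property} if the powers of $q$ in every product of two Schubert classes form an interval. This property was proved for the quantum cohomology of Grassmannians in \cite{Pos05}, for both rings of cominuscule varieties in \cite{BCMP22}, and for both rings of $\IG(2,2n)$ in \cite{BPX24}. We determine exactly when it holds.

\begin{thm}[see Section \ref{sec:intervals}]\label{thm:interval}
For $X=G/P$ of Picard rank one, the following are equivalent:
\begin{enumerate}
\item $\QK(X)$ has the interval property;
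\item $\QH(X)$ has the interval property;
\item $X$ is isomorphic to a cominuscule variety, a symplectic Grassmannian $\IG(k,2n)$, the variety $F_4/P_4$, or an adjoint variety.
\end{enumerate}
\end{thm}

In particular, the property fails for the orthogonal Grassmannians $\OG(k,m)$ with $3\leq k\leq(m-3)/2$. Finally, we extend the vanishing in degrees at least $3$ proved in \cite{BPX24}. We identify an element of the coroot lattice $Q^\vee$ with its image in $H_2(X,\Z)$.

\begin{thm}[see Section \ref{sec:large}]\label{thm:degree}
Let $\lambda\in Q^\vee$ be dominant, with $\langle\alpha,\lambda\rangle>0$ for every simple root $\alpha$ outside the Levi subgroup of $P$. Then $N_{u,v}^{w,d}=0$ unless $d\leq\lambda$. The largest power of $q$ that occurs in a product of two Schubert classes in $\QK(X)$ is exactly:
\begin{enumerate}
\item $k$ for $X=\IG(k,2n)$;
\item $2\lceil k/2\rceil$ for $X=\OG(k,m)$ with $k\leq(m-3)/2$;
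\item $2$ if $P$ is maximal and its fundamental weight is a root (the adjoint and coadjoint cases).
\end{enumerate}
\end{thm}

So in $\QK(\IG(k,2n))$ the powers of $q$ in any product form an interval contained in $[0,k]$. We do not obtain a necessary and sufficient condition for $N^x\neq0$ when multiplicities are present, and we do not claim that the degree bound is optimal for every $G/P$.

Here is the strategy. By \cite{BCMP26}, the integer $|N^x|$ is the dimension of a cohomology group $H_x$ of a Gromov--Witten variety. In Section \ref{sec:complex} we cut stable maps at a node and use mixed Hodge theory to assemble the groups $H_x$, for all degrees at once, into one complex. The function $\mu$ measures the part of this complex that has weight zero and trivial monodromy. The use of weight zero cohomology to extract combinatorics from a boundary is familiar from tropical geometry, see \cite{Hac08}. The key step, in Section \ref{sec:poles}, turns a regular differential form on a Gromov--Witten variety into a form on a Gromov--Witten variety of one dimension less. Theorems \ref{main} and \ref{thm:support} are deduced from these results in Section \ref{sec:strategy}. Theorem \ref{thm:degree} is derived in Section \ref{sec:large} from the $K$-theoretic Peterson homomorphism, and Theorem \ref{thm:interval} is proved in Section \ref{sec:intervals}.

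We work over $\C$. Varieties may be reducible, and stacks are Deligne--Mumford stacks with quasi-projective coarse space.

\section{Preliminaries and proof strategy}\label{sec:strategy}

We fix notation and then prove Theorems \ref{main} and \ref{thm:support}, using three statements that are established in Sections \ref{sec:complex} and \ref{sec:poles}.

\subsection{Schubert varieties}\label{ss:schubert}

We take $G$ simply connected. Fix a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $U$ be the unipotent radical of $B$, let $B^-$ be the opposite Borel subgroup, and let $W$ be the Weyl group. The $T$-fixed points $wP$ of $X$ are indexed by the set $W^X\subset W$ of minimal coset representatives, whose longest element is denoted by $w^X$. We set $\oX_w=BwP/P$, $X_w=\overline{BwP/P}$ and $X^w=\overline{B^-wP/P}$. A subgroup of $U$ acts simply transitively on $\oX_w$, so every $B$-equivariant morphism to $X$ is a product over each cell. The weights of $T_{wP}X$ are distinct roots, and each weight line is tangent to a unique irreducible $T$-stable curve through $wP$.

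For each $w$ we choose a Bott--Samelson resolution $Z_w\to X_w$. It is the top of a tower
$$Z_w=Z^{(\ell(w))}\to\cdots\to Z^{(1)}\to Z^{(0)}=\text{point}$$
of $\bP^1$-bundles, each equipped with a section. Let $E_j\subset Z_w$ be the inverse image of the section of $Z^{(j)}\to Z^{(j-1)}$. The divisors $E_j$ are $B$-stable, they have normal crossings, and their complement maps isomorphically onto $\oX_w$. Similarly, $Z^w\to X^w$ denotes a $B^-$-equivariant Bott--Samelson resolution.

\subsection{Stable maps and curve neighborhoods}

The stack $\Mb_{0,n}(X,d)$ of stable maps is smooth and irreducible, its boundary has normal crossings, and its coarse space is projective and rational \cite{FP97,KP01}. Set $M_d=\Mb_{0,3}(X,d)$. For $0<e\leq d$, let
$$D_e\simeq M_{d-e}\times_X\Mb_{0,2}(X,e)$$
be the divisor of maps having a node that separates the marked point $p_3$ from $p_1$ and $p_2$, with degree $e$ on the side of $p_3$. Set $D=\sum_eD_e$. Since $\Mb_{0,3}$ is a point, the comparison formula for cotangent lines shows that the cotangent line bundle at $p_3$ is isomorphic to $\cO(D)$.

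The curve neighborhood $\Gamma_e(X_w)$ is a Schubert variety \cite[Proposition 3.2]{BCMP13}, and $\Gamma_0(X_w)=X_w$. For $e>0$ it is the image of the locus in $\Mb_{0,2}(X,e)$ where one marked point goes to $X_w$. Hence
\begin{equation}\label{eq:dim}
\dim\Gamma_e(X_w)\leq\ell(w)+\int_ec_1(T_X)-1 .
\end{equation}
Since $\Gamma_e(\Gamma_{e'}(X_w))\subset\Gamma_{e+e'}(X_w)$, the relation $\leq$ on terms is a partial order. By \eqref{eq:dim}, $y<x$ implies $r(y)<r(x)$. For $e>0$, we have $(w',d-e)\lessdot(w,d)$ if and only if $X_{w'}=\Gamma_e(X_w)$ and \eqref{eq:dim} is an equality. By the divisor axiom, this means that $q^e[X^w]$ occurs in the quantum product of $[X^{w'}]$ with an ample class. The quantum Chevalley formula \cite[Theorem 10.1]{FW04} therefore gives the following.

\begin{lemma}\label{lem:cover}
If $(w',c)\lessdot(w,d)$ and $c\neq d$, then $wP$ and $w'P$ are joined by an irreducible $T$-stable curve of degree $d-c$.
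\end{lemma}

\subsection{A first reduction}

We only consider terms whose degree is at most a fixed degree $d_0$. This degree can be taken arbitrarily large, and we assume that it bounds all degrees in $\cO^u\star\cO^v$. For general $g=(g_1,g_2)\in G^2$ and $x=(w,d)$, set
$$\cM_d=M_d\times_{X^2}(g_1Z^u\times g_2Z^v)\qquad\text{and}\qquad Y_x=\cM_d\times_XZ_w .$$
The first fiber product uses $(\ev_1,\ev_2)$ and the second uses $\ev_3$. Let $\Delta_x\subset Y_x$ be the union of the inverse images of $D$ and of the $E_j$, and set $\oY_x=Y_x\setminus\Delta_x$. Thus $\oY_x$ is the locus in $\cM_d$ of maps outside $D$ that send $p_3$ to $\oX_w$.

By Kleiman's theorem, $Y_x$ is empty or a smooth stack of pure dimension $r(x)$, and the pullbacks of the $D_e$ and the $E_j$ form a reduced divisor with normal crossings. Moreover, any given $G$-stable substack of $M_d$ pulls back to $Y_x$ with the expected codimension. Our starting point is the following result.

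\begin{thm}[{\cite[Sections 1.2, 6 and 7]{BCMP26}}]\label{thm:bcmp}
On each component of $Y_x$ of positive dimension, $\Delta_x$ is the support of a nef and big effective divisor. We have $H^i(Y_x,\cO(-\Delta_x))=0$ for $i\neq r(x)$, and the space
$$H_x:=H^{r(x)}(Y_x,\cO(-\Delta_x))$$
has dimension $(-1)^{r(x)}N^x$.
\end{thm}

Briefly, $\Delta_x$ is the inverse image of a hyperplane under Givental's generically finite morphism to a projective space of quasimaps. The vanishing then follows from the Kawamata--Viehweg theorem, and the Euler characteristic equals $N^x$ by \cite[Remark 5.3]{BM11}. The paper \cite{BCMP26} uses the coarse space of $Y_x$ and the ideal of its reduced boundary, which gives the same cohomology groups.

If $r(x)=0$, then $Y_x$ is a finite set and $H_x$ is the space of functions on it. We denote the constant function $1$ by $\one_x\in H_x$, and the sum of all these elements by $\one$.

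\subsection{Proof outline}

The next two statements are proved in Section \ref{sec:complex}.

\begin{thm}\label{thm:complex}
There are linear maps $\delta_{xy}:H_y\to H_x$ for $y\lessdot x$ whose sum $\delta$ makes $C=\bigoplus_xH_x$ a complex, graded by excess, with $\delta(\one)=0$. For every $x$, the quotient complex $C_{\leq x}=\bigoplus_{y\leq x}H_y$ satisfies $H^i(C_{\leq x})=H^i(Y_x,\cO_{Y_x})$ for all $i$.
\end{thm}

\begin{prop}\label{prop:weight}
There are subspaces $H'_x\subset H_x$ forming a subcomplex $C'$ of $C$, and a group $\Pi$ acting on each $H'_x$ and commuting with $\delta$, such that:
\begin{enumerate}
\item If $r(x)=0$, then $H'_x=H_x$.
\item We have $H^i(C'_{\leq x})=0$ for $i>0$. If $Y_x\neq\emptyset$, then $H^0(C'_{\leq x})$ is the permutation representation of a transitive action of $\Pi$ on the set of components of $Y_x$.
\end{enumerate}
\end{prop}

Call $x$ \emph{defective} if $r(x)>0$ and the map $\bigoplus_{y\lessdot x}H_y\to H_x$ is not surjective. By Theorem \ref{thm:complex}, the cokernel of this map is $H^{r(x)}(Y_x,\cO_{Y_x})$. The following is proved in Section \ref{sec:poles}.

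\begin{thm}\label{thm:descent}
If $x$ is defective, there exist $y\lessdot x$ and a linear form $\phi$ on $H_x$ such that $\phi\circ\delta_{xy}\neq0$ and $\phi\circ\delta_{xy'}=0$ for every other $y'\lessdot x$.
\end{thm}

\begin{cor}\label{cor:descent}
A defective term of excess at least $2$ covers a defective term. A defective term of excess $1$ covers a term $y$ with $N^y\geq2$.
\end{cor}

\begin{proof}
Let $\psi=\phi\circ\delta_{xy}$, a non-zero linear form on $H_y$. For any cocycle $\xi\in C$ of degree $r(y)$ we have $\psi(\xi_y)=\phi((\delta\xi)_x)=0$. If $r(y)>0$, we apply this to the coboundaries and find that $y$ is defective. If $r(y)=0$, we apply it to $\one$. Then $\psi$ vanishes on the non-zero vector $\one_y$, so $\dim H_y\geq2$.
\end{proof}

Define integers $\nu(x)$ by requiring that $\sum_{y\leq x}\nu(y)$ be the number of components of $Y_x$. Note that $\nu(x)=N^x$ when $r(x)=0$. The following result contains Theorem \ref{main}.

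\begin{thm}\label{thm:bound}
For every term $x$ we have
$$(-1)^{r(x)}N^x\geq(-1)^{r(x)}\nu(x)\geq(-1)^{r(x)}\mu(x)\geq0 .$$
\begin{enumerate}
\item We have $N^x=\nu(x)$ for all $x$ if and only if, for all $x$ of excess $1$, every component of $Y_x$ is a rational curve.
\item We have $N^x=\mu(x)$ for all $x$ if and only if $[X^u]\star[X^v]$ is multiplicity free.
\end{enumerate}
\end{thm}

\begin{proof}
If $Y_x\neq\emptyset$, then $H^0(C_{\leq x})\neq0$, so $x$ lies above a term $z$ with $r(z)=0$ and $H_z\neq0$. Conversely, if there is such a $z$, then $\one$ defines a non-zero element of $H^0(C_{\leq x})$. Thus $Y_x\neq\emptyset$ if and only if $x$ lies above a term occurring in $[X^u]\star[X^v]$.

Let $m(x)$ be the number of trivial composition factors of the $\Pi$-module $H'_x$. A transitive permutation representation has exactly one trivial factor. Taking Euler characteristics in Proposition \ref{prop:weight}(2), we see that the functions $(-1)^{r(x)}\dim H'_x$ and $(-1)^{r(x)}m(x)$ satisfy the recursions defining $\nu$ and $\mu$. The stated inequalities are therefore $\dim H_x\geq\dim H'_x\geq m(x)\geq0$.

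(1) The condition on curves says that no term of excess $1$ is defective. By Corollary \ref{cor:descent}, it implies that no term is defective. Then every $H_x$ with $r(x)>0$ is spanned by the images of the $H_y$ with $y\lessdot x$, and $H_x=H'_x$ follows by induction on the excess. Conversely, if $C=C'$, then $H^1(Y_x,\cO_{Y_x})=H^1(C'_{\leq x})=0$ for all $x$.

(2) If the product is multiplicity free, then no term is defective by Corollary \ref{cor:descent}, and $\Pi$ acts trivially in excess $0$. The same induction shows that $H_x=H'_x$ and that $\Pi$ acts trivially on it, for all $x$. Hence $\dim H_x=m(x)$. The converse holds because $\mu$ only takes the values $0$ and $1$ in excess $0$.
\end{proof}

Let $C_{\leq d}=C_{\leq(w^X,d)}$, which is the sum of all $H_{(w,c)}$ with $c\leq d$. Let $C_d\subset C_{\leq d}$ be the subcomplex $\bigoplus_wH_{(w,d)}$.

\begin{lemma}\label{lem:acyclic}
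For $d\geq d_{\min}$, the cohomology of $C_{\leq d}$ is one-dimensional and spanned by the image of $\one$. We have $C_{d_{\min}}=C_{\leq d_{\min}}$, and $C_d$ is exact for $d\neq d_{\min}$.
\end{lemma}

\begin{proof}
The stack $Y_{(w^X,d)}$ is non-empty if and only if $d\geq d_{\min}$. In this case it is birational to the Gromov--Witten variety of two opposite Schubert varieties, which is unirational \cite[Corollary 3.3]{BCMP13}. The first claim follows from Theorem \ref{thm:complex}. All terms with $H_x\neq0$ have degree at least $d_{\min}$, which gives the second claim. For $d>d_{\min}$, the projection $C_{\leq d}\to C_{\leq d_{\min}}$ is a quasi-isomorphism, so its kernel is exact. This kernel is filtered with graded pieces $C_c$ for $d_{\min}<c\leq d$. By induction on $d$, each $C_d$ is exact.
\end{proof}

\begin{prop}\label{prop:connected}
Join $y$ and $x$ in $\Sigma$ by an edge whenever $\delta_{xy}\neq0$. Every $x\in\Sigma$ of positive excess is joined to some $y\lessdot x$. The resulting graph is connected, and so is its subgraph of vertices of excess at most $1$.
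\end{prop}

\begin{proof}
The first claim is clear if $x$ is not defective, and follows from Theorem \ref{thm:descent} otherwise. So every component of either graph contains a vertex of excess $0$. The restriction of $\one$ to a component is then a non-zero cocycle, and different components give linearly independent cocycles. But $\dim H^0(C)=1$ by Lemma \ref{lem:acyclic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Parts (1) and (2) follow from Proposition \ref{prop:connected}. By Lemma \ref{lem:acyclic}, the left-hand side in (3) is the rank of the differential of $C_d$ from degree $j$ to degree $j+1$.
\end{proof}

\section{Replacing stable maps by their bodies}\label{sec:complex}

We prove Theorem \ref{thm:complex} and Proposition \ref{prop:weight} by decomposing $Y_x$ into pieces that behave like the cells of a CW complex.

\subsection{Some results on fibers}

For a variety or stack $V$, the group $H^i_c(V,\C)$ carries a mixed Hodge structure, that of the coarse space. Its Hodge types $(p,q)$ satisfy $p,q\geq0$. Writing $F$ and $\mathsf{W}$ for the Hodge and weight filtrations, set
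$$A^i(V)=\gr_F^0H_c^i(V,\C)\qquad\text{and}\qquad A_0^i(V)=\mathsf{W}_0H_c^i(V,\C).$$
The natural map $A^i_0(V)\to A^i(V)$ is injective, because $\mathsf W_0$ has type $(0,0)$. The functors $\gr^0_F$ and $\mathsf W_0$ are exact. So both theories have proper pullbacks, a K\"unneth formula, and a long exact sequence for a closed subset and its complement. We use two further standard facts (see \cite{PS08}, and \cite{Ste77} for quotient singularities).

\begin{itemize}
\item[(H1)] If $Y$ is smooth and proper and $\Delta\subset Y$ is a divisor with normal crossings, then $A^i(Y\setminus\Delta)=H^i(Y,\cO(-\Delta))$, compatibly with removing components from $\Delta$. Furthermore $A^i_0(Y)=0$ for $i>0$.
\item[(H2)] If $V$ is a projective variety, the surjection $H^i(V,\C)\to A^i(V)$ factors through $H^i(V,\cO_V)$.
\end{itemize}

By (H1) and Theorem \ref{thm:bcmp}, we have
\begin{equation}\label{eq:cell}
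A^{r(x)}(\oY_x)=H_x\qquad\text{and}\qquad A^i(\oY_x)=A_0^i(\oY_x)=0\ \text{ for }i\neq r(x).
\end{equation}
We define $H'_x=A_0^{r(x)}(\oY_x)\subset H_x$.

\begin{defn}
A stack $Z$ with a $B$-action and an equivariant morphism to $X$ is \emph{admissible} if it is smooth, proper, irreducible and unirational. We set $Z[0]=Z$. For $e>0$ we set $Z[e]=\Mb_{0,2}(X,e)\times_XZ$, where the fiber product uses the second marked point, and we map $Z[e]$ to $X$ by the first marked point.
\end{defn}

The image of an admissible stack is a Schubert variety $X_w$. Both $X$ and $Z_w$ are admissible. The evaluation maps of $\Mb_{0,2}(X,e)$ are $G$-equivariant, hence Zariski locally trivial. So if $Z$ is admissible with image $X_w$, then $Z[e]$ is admissible with image $\Gamma_e(X_w)$.

\begin{lemma}\label{lem:fiber}
Let $\Phi$ be a non-empty fiber of an admissible morphism $\pi:Z\to X$. Then $A^0(\Phi)=A^0_0(\Phi)=\C$, and $A^i(\Phi)=A_0^i(\Phi)=0$ for $i>0$.
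\end{lemma}

\begin{proof}
Replace $Z$ by its coarse space, which has rational singularities, and let $X_w=\pi(Z)$. Since $\pi$ is a product over $\oX_w$, its general fiber is irreducible and unirational. Since $X_w$ has rational singularities, Koll\'ar's theorem \cite[Theorem 7.1]{Kol86} gives $\pi_*\cO_Z=\cO_{X_w}$ and $R^i\pi_*\cO_Z=0$ for $i>0$. In particular $\Phi$ is connected. The group $H^i(\Phi,\C)$ is a stalk of $R^i\pi_*\C$, so its map to $H^i(\Phi,\cO_\Phi)$ factors through a stalk of the analytic sheaf $R^i\pi_*\cO_Z$. This map is therefore zero for $i>0$, and (H2) gives $A^i(\Phi)=0$.
\end{proof}

\subsection{Cutting tails}

The source of a stable map in $M_d$ has a unique component that survives the stabilization of the three-pointed curve. The map lies outside $D$ exactly when $p_3$ is on this component. If the map lies in $D$, cut the source at the node of this component that leads to $p_3$. We obtain a three-pointed stable map in $M_c\setminus D$, whose third point is the node, and a two-pointed stable map of degree $d-c>0$. We call them the \emph{body} and the \emph{tail}. A map outside $D$ is its own body. The \emph{type} of a stable map is the term $(w',c)$ such that its body has degree $c$ and sends its third point to $\oX_{w'}$.

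For $Z$ admissible, set $Y_d(Z)=\cM_d\times_XZ$. In particular $Y_{(w,d)}=Y_d(Z_w)$.

\begin{lemma}\label{lem:strata}
Let $Z$ be admissible with image $X_w$. For $y=(w',c)$, let $S_y\subset Y_d(Z)$ be the locus of maps of type $y$.
\begin{enumerate}
\item $S_y$ is empty unless $y\leq(w,d)$. If $y\leq(w,d)$, then $S_y\simeq\oY_y\times\Phi$, where $\Phi\neq\emptyset$ is the fiber of $Z[d-c]\to X$ over $w'P$. The projection to $\oY_y$ sends a map to its body.
\item The closure of $S_y$ only contains maps of type at most $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Gluing the tail to the body identifies $S_y$ with $\oY_y\times_XZ[d-c]$. The morphism $Z[d-c]\to X$ has image $\Gamma_{d-c}(X_w)$ and is a product over $\oX_{w'}$.

(2) A map in the closure is obtained from some $f\in M_c$ with $\ev_3(f)\in X_{w'}$, by attaching a tail at the third point if $c<d$. It has the same body as $f$. If this body has degree $c'$, then its third point goes to $\Gamma_{c-c'}(X_{w'})$.
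\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Let $Z$ be admissible with image $X_w$, and set $x=(w,d)$. Let $Y^j\subset Y_d(Z)$ be the union of the $S_y$ with $r(y)\leq j$. By Lemma \ref{lem:strata}, $Y^j$ is closed, $Y^{-1}$ is empty, and the $S_y$ with $r(y)=j$ are open and closed in $Y^j\setminus Y^{j-1}$. By Lemmas \ref{lem:fiber} and \ref{lem:strata}, pullback gives an isomorphism $A^i(\oY_y)\simeq A^i(S_y)$ for $y\leq x$. So \eqref{eq:cell} shows that $A^i(Y^j\setminus Y^{j-1})=0$ for $i\neq j$, and that
$$A^j(Y^j\setminus Y^{j-1})=\bigoplus_{y\leq x,\ r(y)=j}H_y .$$
As for cellular cohomology, the connecting homomorphisms make these groups a complex, whose cohomology is $A^*(Y_d(Z))$. Let $\delta_{zy}:H_y\to H_z$ be the components of its differential. The locus of maps of type at most $z$ is closed, and restriction to it shows that the projection onto $\bigoplus_{y\leq z}H_y$ is a morphism of complexes. Hence $\delta_{zy}=0$ unless $y\lessdot z$.

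We claim that $\delta_{zy}$ depends neither on $Z$ nor on $d$. Consider the projections $Y_d(Z)\to Y_d(X)$ and the gluing morphisms $Y_d(X[e])\to Y_{d+e}(X)$. They are proper and they preserve bodies. So they induce morphisms of complexes which are the identity on the common summands $H_y$ and zero on the others. The claim follows from the diagram
$$Y_d(Z)\longrightarrow Y_d(X)\longleftarrow Y_d(X[e])\longrightarrow Y_{d+e}(X).$$
Let $C$ be the complex of $Y_{d_0}(X)$. The constant function on this stack gives the cocycle $\one$. The complex of $Y_x$ is $C_{\leq x}$, and $A^i(Y_x)=H^i(Y_x,\cO_{Y_x})$ by (H1).
\end{proof}

\subsection{Monodromy}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
The preceding proof applies to $A_0$ in place of $A$. It shows that the $H'_x$ form a subcomplex and that $H^i(C'_{\leq x})=A^i_0(Y_x)$. By (H1), this group vanishes for $i>0$. For $i=0$ it is the space of functions on the set of components of $Y_x$. Part (1) is clear.

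Now let $g$ vary. Our finitely many stacks, strata and morphisms are defined in families over $G^2$. Over a dense open subset $S\subset G^2$, their cohomology groups with compact support form local systems, of which the subspaces $\mathsf W_0$ are local subsystems. Pullbacks and connecting homomorphisms are morphisms of local systems. So $\Pi=\pi_1(S,g)$ acts on each $H'_x$ and commutes with $\delta$.

The total space of the family of the $Y_x$ over $G^2$ is a fiber bundle over the irreducible stack $M_d\times_XZ_w$. Its fiber is a principal $(P\times P)$-bundle over $Z^u\times Z^v$, so the total space is irreducible. After shrinking $S$, the family is smooth and proper over $S$. Hence $\Pi$ permutes the components of $Y_x$ transitively.
\end{proof}

\section{Forms with few poles}\label{sec:poles}

In this section we prove Theorem \ref{thm:descent}. Fix $x=(w,d)$ with $r=r(x)>0$. We write $Y=Y_x$ and $\Delta=\Delta_x$, and we use the strata $S_y\subset Y$ of Lemma \ref{lem:strata}. We also write $D$, $D_e$ and $E_j$ for the pullbacks of these divisors to $Y$.

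\begin{lemma}\label{lem:coatom}
Let $y=(w',c)\lessdot x$.
\begin{enumerate}
\item If $c=d$, then $S_y$ is open in one of the $E_j$, and it meets neither $D$ nor any other $E_i$. The index $j$ determines $y$.
\item If $c<d$, then $S_y$ is open in $D_{d-c}$, and it meets no other $D_e$ and no $E_j$. The tails of the maps in $S_y$ are $U$-translates of a single tail, which sends $p_3$ to $wP$. The image of its differential at $p_3$ is a weight line of $T_{wP}X$, whose weight $\beta_y$ determines $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inverse image of $\oX_{w'}$ in $Z_w$ has dimension at most $\ell(w)-1=\ell(w')$. So the fiber over $w'P$ is finite, and it is one point by Lemma \ref{lem:fiber}. The inverse image is thus a single $B$-orbit of codimension one. It is dense in one $E_j$, which then has image $X_{w'}$. It misses the other $E_i$, since these are $B$-stable.

(2) Set $e=d-c$. The stack $Z_w[e]$ has image $X_{w'}$ and dimension $\ell(w')$. By Lemma \ref{lem:fiber}, its fiber over $w'P$ is one point $\tau$. This point is $T$-fixed, and its $U$-orbit is the inverse image of $\oX_{w'}$, which is dense. So $\tau$ belongs to every non-empty $B$-stable open subset of $Z_w[e]$. In particular its source is irreducible, it sends $p_3$ into $\oX_w$, and its differential at $p_3$ is non-zero. This gives the first assertion. Since $\tau$ is $T$-fixed, it sends $p_3$ to $wP$, and its image is the $T$-stable curve with some tangent weight $\beta_y$ at $wP$.

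The other fixed point of this curve is $w'P$, because $\ell(w')=\ell(w)+\int_ec_1(T_X)-1>\ell(w)$. So $\beta_y$ determines $w'$, and hence $\int_ec_1(T_X)$. As $e$ is a multiple of the class of the curve, $\beta_y$ determines $e$ as well.
\end{proof}

\begin{prop}\label{prop:function}
On each component $Y'$ of $Y$ there is a non-constant rational function $\varphi\in H^0(Y',\cO(\Delta))$ that has a pole along $S_y\cap Y'$ for at most one term $y\lessdot x$.
\end{prop}

\begin{proof}
\emph{Case 1: the morphism $Y'\to Z_w$ is not constant.} Let $j$ be minimal such that $Y'\to Z^{(j)}$ is not constant. Then $Y'$ maps onto a fiber of $Z^{(j)}\to Z^{(j-1)}$. Choose a coordinate on this projective line whose pole is the point given by the section, and let $\varphi$ be its pullback. The polar divisor of $\varphi$ is the reduced divisor $E_j\cap Y'$. We conclude by Lemma \ref{lem:coatom}.

\emph{Case 2: the morphism $Y'\to Z_w$ is constant.} Since $Y'\not\subset\Delta$, its value is a point $bwP\in\oX_w$ with $b\in U$, and $Y'$ meets no $E_j$. The cotangent line bundle at $p_3$ is $\cO(D)$. So the differential at $p_3$ of the stable map, translated by $b^{-1}$, is a section
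$$\sigma\in H^0(Y',\cO(D))\otimes T_{wP}X .$$
Let $\varphi_\beta\in H^0(Y',\cO(D))$ be its coordinates in a basis of weight vectors. As a rational function, $\varphi_\beta$ has a pole along a component of $D\cap Y'$ if and only if, as a section, it does not vanish identically on that component.

Let $I$ be the set of terms $y\lessdot x$ such that $S_y$ meets $Y'$. They are all as in Lemma \ref{lem:coatom}(2). At a point of $S_y\cap Y'$, the tail is the translate of the distinguished tail by some $a\in U$ with $awP=bwP$. The element $b^{-1}a\in U$ fixes $wP$. It sends a weight vector of $T_{wP}X$ to itself plus a combination of weight vectors of greater height. At such a point, the section $\varphi_{\beta_y}$ is therefore non-zero, while $\varphi_\beta$ vanishes for every $\beta\neq\beta_y$ whose height is at most that of $\beta_y$.

If $I\neq\emptyset$, choose $y\in I$ with $\beta_y$ of minimal height and set $\varphi=\varphi_{\beta_y}$. This function has a pole along $S_y\cap Y'$, so it is not constant. For $y'\in I\setminus\{y\}$ we have $\beta_{y'}\neq\beta_y$, so $\varphi$ has no pole along $S_{y'}\cap Y'$.

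If $I=\emptyset$, any non-constant $\varphi_\beta$ will do. The divisor $D\cap Y'=\Delta\cap Y'$ is non-empty, since it supports a big divisor. The maps whose differential vanishes at $p_3$ form a $G$-stable nowhere dense subset of the divisor $D\subset M_d$. By Kleiman's theorem, $\sigma$ is non-zero at a general point of $D\cap Y'$, so some $\varphi_\beta$ has a pole.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
By Serre duality, $H_x^*=H^0(Y,\omega_Y(\Delta))$ is the space of $r$-forms with at most simple poles along $\Delta$. We make two observations about such a form $\phi$.

First, the cokernel of $\bigoplus_{y\lessdot x}H_y\to H_x$ is the natural map $A^r(\oY_x)\to A^r(Y)$. By (H1), this map is dual to the inclusion $H^0(Y,\omega_Y)\subset H^0(Y,\omega_Y(\Delta))$. So $\phi\circ\delta_{xy}=0$ for all $y\lessdot x$ if and only if $\phi$ is regular on $Y$.

Second, if $\phi$ has no pole along $S_y$, then $\phi\circ\delta_{xy}=0$. Indeed, let $\Delta'$ be the union of the components of $\Delta$ that do not meet $S_y$. By Lemma \ref{lem:coatom} we have $\phi\in H^0(Y,\omega_Y(\Delta'))$. So the linear form $\phi$ factors through the composition
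$$A^r(\oY_x)\longrightarrow A^r(\oY_x\cup S_y)\longrightarrow A^r(Y\setminus\Delta')$$
induced by open inclusions. The first arrow kills the image of the connecting homomorphism $A^{r-1}(S_y)\to A^r(\oY_x)$, which is $\delta_{xy}$.

Assume that $x$ is defective. By the first observation, some component $Y'$ carries a non-zero regular $r$-form $\eta$. Let $\varphi$ be the function given by Proposition \ref{prop:function}. Since $\varphi$ has a pole, there is a smallest $j\geq1$ such that $\varphi^j\eta$ is not regular. Let $\phi$ be $\varphi^j\eta$ on $Y'$ and zero on the other components. As $\varphi^{j-1}\eta$ is regular, $\phi$ lies in $H^0(Y,\omega_Y(\Delta))$ and has a pole along at most one of the $S_y$ with $y\lessdot x$. By the second observation, $\phi\circ\delta_{xy}\neq0$ for at most one $y$. By the first, it is non-zero for at least one $y$.
\end{proof}

\section{Large degrees}\label{sec:large}

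In this section we prove Theorem \ref{thm:degree}. Let $\Gr_G$ be the affine Grassmannian and let $W_{\rm af}=W\ltimes Q^\vee$. The Schubert classes $\cO_a\in K^T_0(\Gr_G)$ are indexed by the set $W^0_{\rm af}$ of minimal representatives of $W_{\rm af}/W$. An element $wt_{-\lambda}$ belongs to $W_{\rm af}^0$ if and only if $\lambda$ is dominant and $\langle\alpha,\lambda\rangle>0$ for every simple root $\alpha$ with $w\alpha<0$. We use the following result, conjectured for $G/B$ in \cite{LLMS18}. In it, $\cO^w$ depends only on the point $wP$.

\begin{thm}[{\cite{Kat25,Kat19}, see also \cite{CL22}}]\label{thm:peterson}
The $R(T)$-linear map $K_0^T(\Gr_G)\to\QK_T(X)[q^{-1}]$ that sends $\cO_{wt_{-\lambda}}$ to $q^{-\lambda}\cO^{w}$, for $wt_{-\lambda}\in W^0_{\rm af}$, takes the Pontryagin product to the quantum product.
\end{thm}

The next lemma is a consequence of the description of the Pontryagin product in \cite{LSS10}.

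\begin{lemma}\label{lem:ideal}
For $a,b\in W^0_{\rm af}$, the product $\cO_a\cdot\cO_b$ is a combination of classes $\cO_c$ with $c\geq b$.
\end{lemma}

\begin{proof}
Extend scalars to the fraction field of $R(T)$, and let $J$ be the span of the $\cO_c$ with $c\geq b$. The group $W_{\rm af}$ acts semilinearly by left translation. Let $s$ be one of its simple reflections. If $scW\leq cW$, then $s.\cO_c=\cO_c$. Otherwise the Demazure operator of $s$ sends $\cO_c$ to $\cO_{sc}$, so $s.\cO_c$ is a combination of $\cO_c$ and $\cO_{sc}$. Hence $J$ is stable under $W_{\rm af}$. A translation acts as Pontryagin multiplication by the class of the corresponding $T$-fixed point, and these classes form a basis. So $J$ is an ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Elements of $W^X$ send the simple roots of the Levi subgroup to positive roots. So $a=ut_{-\lambda}$ and $b=vt_{-\lambda}$ belong to $W_{\rm af}^0$. If $c=wt_{-\lambda'}\in W^0_{\rm af}$ satisfies $c\geq b$, then $\lambda'-\lambda$ is a sum of positive coroots, by the closure relations between $G(\C[[z]])$-orbits in $\Gr_G$. By Theorem \ref{thm:peterson} and Lemma \ref{lem:ideal}, the element $q^{-2\lambda}\cO^u\star\cO^v$ is a combination of classes $q^{-\lambda'}\cO^w$ with $\lambda'\geq\lambda$. The degrees occurring in $\cO^u\star\cO^v$ are therefore of the form $2\lambda-\lambda'\leq\lambda$.

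If $P$ is maximal with fundamental weight $\omega$, the bound reads $d\leq\langle\omega,\lambda\rangle$. The quantum square of the class of a point is non-zero \cite{FW04}, and it only involves degrees of rational curves through two general points. To prove that the bound is attained, it is thus enough to show that no rational curve of smaller degree joins two general points. We use standard coordinates $\varepsilon_i$, and the fact that a rational curve of degree $d$ of $k$-planes spans a space of dimension at most $k+d$ \cite{Buc03}.

(1) Take $\lambda=\varepsilon_1+\cdots+\varepsilon_k$, so that $\langle\omega,\lambda\rangle=k$. Two general isotropic $k$-planes span a space of dimension $2k$, so a curve joining them has degree at least $k$.

(2) For $k$ even, the argument of (1) applies. For $k$ odd, take $\lambda=2\varepsilon_1+\varepsilon_2+\cdots+\varepsilon_k$, so that $\langle\omega,\lambda\rangle=k+1$. A curve joining two general $k$-planes $V_1,V_2$ has degree at least $k$. If it had degree $k$, it would consist of maximal isotropic subspaces of the non-degenerate space $V_1\oplus V_2$. This is impossible, since $V_1$ and $V_2$ lie in different families when $k$ is odd.

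(3) Take for $\lambda$ the coroot of $\omega$, so that $\langle\omega,\lambda\rangle=2$. Since $X$ is not a projective space, two general points do not lie on a line.
\end{proof}

\section{Intervals}\label{sec:intervals}

In this section we prove Theorem \ref{thm:interval}. Let $P$ be the maximal parabolic subgroup associated with a simple root $\gamma$, with fundamental weight $\omega$, and set $s=s_\gamma$. Degrees are integers, and we write $c_1$ for the index of $X$. The $T$-stable curve joining $wP$ to $s_\alpha wP$ has degree $|\langle w\omega,\alpha^\vee\rangle|$. Let $\theta$ be the highest root and set
$$\kappa=\langle\omega,\theta^\vee\rangle .$$
In Bourbaki's numbering, we have $\kappa=1$ exactly for all nodes in types $A_n$ and $C_n$, the nodes $1,n$ of $B_n$, the nodes $1,n-1,n$ of $D_n$, the nodes $1,6$ of $E_6$, the node $7$ of $E_7$, the node $4$ of $F_4$ and the node $1$ of $G_2$. Up to isomorphism, these give the cominuscule varieties, the symplectic Grassmannians and $F_4/P_4$. So condition (3) of Theorem \ref{thm:interval} says that $\kappa=1$ or $\omega=\theta$, and the theorem follows from Propositions \ref{prop:level1}, \ref{prop:adjoint} and \ref{prop:gap}.

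Let $Q=LN\supset B$ be the parabolic subgroup with unipotent radical $N$ whose Levi subgroup $L$ has as roots those orthogonal to $\theta$. The orbit $\Omega=L.P\subset X$ is a smooth Schubert variety. The integer $\kappa c_1$ is the sum of the $\langle\alpha,\theta^\vee\rangle$ over the positive roots $\alpha$ outside the Levi subgroup of $P$. The root $\theta$ contributes $2$, the roots of $L$ contribute $0$, and the others contribute $1$. Hence
\begin{equation}\label{eq:codim}
\codim\Omega=\kappa c_1-1 .
\end{equation}

\subsection{The case $\kappa=1$}

\begin{prop}\label{prop:level1}
If $\kappa=1$, then $\QK(X)$ and $\QH(X)$ have the interval property.
\end{prop}

\begin{proof}
We first show that $(w',d-e)\lessdot(w,d)$ implies $e\leq1$. Suppose that $e\geq2$. We have $\ell(w')=\ell(w)+ec_1-1$. This excludes type $G_2$, where $\dim X=c_1=5$. By Lemma \ref{lem:cover}, there is a root $\alpha$ with $\langle w\omega,\alpha^\vee\rangle=e$ and $w'\omega=w\omega-e\alpha$. For every long root $\beta$ we have $\langle w\omega,\beta^\vee\rangle\leq\kappa=1$. So $\alpha$ is short and $G$ is doubly laced. There are then orthogonal long roots $\beta_1,\beta_2$ with $2\alpha=\beta_1+\beta_2$ and $\alpha^\vee=\beta_1^\vee+\beta_2^\vee$. It follows that $e=2$ and $\langle w\omega,\beta_i^\vee\rangle=1$. The fixed points with weights
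$$w\omega,\qquad w\omega-\beta_1,\qquad w\omega-\beta_1-\beta_2=w'\omega$$
are thus joined by a chain of two lines. Hence $X_{w'}\subset\Gamma_1(\Gamma_1(X_w))$, and \eqref{eq:dim} gives $\ell(w')\leq\ell(w)+2c_1-2$, a contradiction.

So the degree changes by at most one along an edge of the connected graph $\Sigma$, which proves the result for $\QK(X)$. Two terms of excess $0$ covered by the same term of degree $d$ have degrees in $\{d-1,d\}$. The result for $\QH(X)$ then follows from the second assertion of Theorem \ref{thm:support}(2).
\end{proof}

\subsection{The case of adjoint varieties}

\begin{prop}\label{prop:adjoint}
If $\omega=\theta$, then $\QK(X)$ and $\QH(X)$ have the interval property.
\end{prop}

\begin{proof}
Here $\Omega$ is a point and $\kappa=2$, so $\dim X=2c_1-1$ by \eqref{eq:codim}. By the grading, two powers of $q$ in a product in $\QH(X)$ differ by at most one.

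Suppose that $\cO^u\star\cO^v$ has no term of degree $c+1$, but has terms of smaller and of larger degree. By Proposition \ref{prop:connected}, we have $\delta_{xy}\neq0$ for some $y=(w',c')$ and $x=(w,c'+e)$ with $c'\leq c$ and $c'+e\geq c+2$. Since $\ell(w)+ec_1-1=\ell(w')\leq2c_1-1$, this forces $y=(w^X,c)$ and $x=(1,c+2)$.

Set $z=(s,c+2)$. A term that covers $y$ and is covered by $z$ either equals $x$ or has degree $c+1$. So $\delta^2=0$ gives $\delta_{zx}\circ\delta_{xy}=0$. On the other hand $c+2>d_{\min}$, so the complex $C_{c+2}$ is exact by Lemma \ref{lem:acyclic}. It begins with $0\to H_x\to H_z$. Hence $\delta_{zx}$ is injective and $\delta_{xy}=0$, a contradiction.
\end{proof}

\subsection{The remaining cases}

Assume that $\kappa\geq2$ and $\omega\neq\theta$. Then $G$ is not of type $A$ or $C$, so $\theta$ is a fundamental weight different from $\omega$. Hence $\gamma$ is a root of $L$ and $\dim\Omega>0$.

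\begin{lemma}\label{lem:linear}
For general $z\in\Gamma_1(\Omega)$, the points of $\Omega$ joined to $z$ by a line of $X$ form a linear space of positive dimension.
\end{lemma}

\begin{proof}
Embed $X$ in $\bP(V)$, where $V$ is the irreducible representation of highest weight $\omega$. Let $V=\bigoplus_{j\leq\kappa}V_j$ be the eigenspace decomposition for $\theta^\vee$. Every $Q$-orbit in $X$ contains a point $wP$ such that $w\omega$ is dominant for $L$. If moreover $\langle w\omega,\theta^\vee\rangle=\kappa$, then $w\omega$ is dominant for $G$, since otherwise a simple reflection would increase this number. Hence $X\cap\bP(V_\kappa)=\Omega$.

The variety $\Gamma_1(\Omega)$ is irreducible and $Q$-stable. It is larger than $\Omega$, because $X$ is connected by chains of lines. So we may assume that $z=wP\notin\Omega$, where $w\in W^X$ and $w\omega$ is dominant for $L$. By Borel's fixed point theorem, a $T$-stable line joins $z$ to a fixed point $w'P\in\Omega$. Thus $w\omega=w'\omega-\alpha$ for a root $\alpha$ with $\langle w'\omega,\alpha^\vee\rangle=1$. As $\langle w'\omega,\theta^\vee\rangle=\kappa\geq2$, we have $\alpha\neq\theta$, so $\langle\alpha,\theta^\vee\rangle\leq1$. Therefore $z=[\xi]$ with $\xi\in V_{\kappa-1}$.

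The Lie algebra $\mathfrak n$ of $N$ raises the grading, so $N.\xi=\xi+\mathfrak n\xi$ with $\mathfrak n\xi\subset V_\kappa$. Hence $X$ contains $\bP(\C\xi\oplus\mathfrak n\xi)$, and every point of $\bP(\mathfrak n\xi)\subset\Omega$ is joined to $z$ by a line. Conversely, suppose that $[\xi']\in\Omega$ is joined to $z$ by a line. Then $[\xi+\xi']$ lies in $X$ and tends to $z$ under $\theta^\vee(t)$ as $t\to0$. By the Bruhat decomposition, the points of $X$ with this limit form the orbit $N.z$. So $\xi'\in\mathfrak n\xi$, and the set in the statement is $\bP(\mathfrak n\xi)$.

Since $w\omega$ is dominant for $L$, we have $N.z=\oX_w$, so $\dim\mathfrak n\xi=\ell(w)$. Finally $\ell(w)\geq2$, because the points $1P$ and $sP$ belong to $\Omega$.
\end{proof}

\begin{prop}\label{prop:gap}
If $\kappa\geq2$ and $\omega\neq\theta$, then both $[X^s]\star[\Omega]$ and $\cO^s\star[\cO_\Omega]$ have terms of degrees $0$ and $\kappa$, but no term of degree $1$.
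\end{prop}

\begin{proof}
The terms of the first product are the terms of excess $0$ of the second. The class $[X^s]$ is ample and $\dim\Omega>0$, so degree $0$ occurs. Since $s_\theta Qs_\theta$ is opposite to $Q$, the $Q$-orbit of $s_\theta P$ is dense in $X$. This point is joined to $1P\in\Omega$ by a curve of degree $\kappa$, so $\Gamma_\kappa(\Omega)=X$. By \eqref{eq:codim}, the surjection $\Omega[\kappa]\to X$ is generically finite. By the divisor axiom, $q^\kappa$ therefore occurs in $[X^s]\star[\Omega]$.

It remains to show that $\cO^s\star[\cO_\Omega]$ has no term of degree $1$. By the definition of the quantum product, the coefficient of $q$ is
$$(\ev_3)_*\big(\ev_1^*\cO^s\cdot\ev_2^*[\cO_\Omega]\big)-(\ev_1)_*\ev_2^*\big(\cO^s\cdot[\cO_\Omega]\big),$$
where the first class is computed on $M_1$ and the second on $\Mb_{0,2}(X,1)$. We have $\cO^s=1-[\cO_X(-1)]$, and $\cO_X(-1)$ has no cohomology on the source of a stable map of degree one. Forgetting the first marked point of $M_1$, we find that the first class equals $(\ev_1)_*\ev_2^*[\cO_\Omega]$. So the coefficient of $q$ is $\pi_*[\mathcal L^{-1}]$, where $\pi:\Omega[1]\to\Gamma_1(\Omega)$ is the natural map and $\mathcal L$ is the pullback of $\cO_\Omega(1)$ by the second marked point.

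The variety $\Omega[1]$ is smooth and projective. By Lemma \ref{lem:linear}, the general fiber of $\pi$ is a projective space $\bP^m$ with $m\geq1$, on which $\omega_{\Omega[1]}\otimes\mathcal L$ restricts to $\cO(-m)$. This line bundle has no cohomology, so all the sheaves $R^i\pi_*(\omega_{\Omega[1]}\otimes\mathcal L)$ are torsion. They are also torsion free, by \cite[Theorem 2.1]{Kol86} applied to the double cover of $\Omega[1]$ branched along a general section of $\mathcal L^2$. So they vanish, and Grothendieck duality gives $R\pi_*\mathcal L^{-1}=0$.
\end{proof}

\end{document}
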